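# An Approximately Decidable Fragment of Probabilistic Strategy Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-Goal Strategy Logic (SL[1G]) has a decidable satisfiability problem, but its agents cannot randomize. We study its counterpart for mixed strategies and stochastic games, *One-Goal Probabilistic Strategy Logic* (PSL[1G], for short), which subsumes PATL\*. Exact satisfiability is undecidable for this logic. We prove that it is decidable up to any positive tolerance. Given a sentence and δ > 0, our algorithm either refutes the sentence or builds a game that satisfies it with all probability thresholds lowered by δ. There is no restriction on the number of agents, the quantifier alternation, the LTL goals, or their nesting. This holds even though, unlike SL[1G], the logic has no bounded-model property. The proof rests on an exact criterion for when the guarantees given by different quantifier prefixes are always met by a common mixed profile.

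## 1 Introduction

Logics for strategic reasoning describe what the components of an open system can achieve, alone or together. The best known is ATL\* [AHK02]. *Strategy Logic* (SL, for short) [CHP10, MMV10] goes further and quantifies over strategies explicitly. The satisfiability problem for these logics asks whether some game distributes power among the agents as a specification demands. For SL, it is as hard as second-order arithmetic [Psh26].

Mogavero, Murano, Perelli, and Vardi [MMPV12] recovered decidability with SL[1G], where each quantifier prefix governs a single temporal goal. Their argument has three parts. Quantification over strategies reduces to quantification over actions (*elementariness*). A combinatorial criterion says which prefixes must share an outcome (*overlapping*). Finally, every satisfiable sentence has a model with boundedly many actions.

These results concern pure strategies. In a concurrent game, however, agents often need to randomize, and their guarantees are then probabilities. Such guarantees are expressed in PATL\* [CL07] and in Probabilistic Strategy Logic [AKMMR19]. Their satisfiability problems are undecidable, because this is already so for PCTL on Markov chains [CK24]. To our knowledge, the known procedures for stochastic games only handle quantitative thresholds on the next step.

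We show that the one-goal restriction still gives an algorithm, provided thresholds are read with a tolerance. Let $\varphi^\delta$ be the sentence $\varphi$ with every threshold lowered by $\delta$. Our main result is the following.

> *There is an algorithm that, given a PSL[1G] sentence $\varphi$ and a rational $\delta>0$, either correctly reports that $\varphi$ is unsatisfiable or outputs a model of $\varphi^\delta$.*

Mixed strategies change the problem in two ways. First, the overlapping criterion of [MMPV12] becomes false. In that criterion, a cyclic dependence between prefixes always allows their outcomes to be kept apart. By the minimax theorem, some cycles no longer do. We determine exactly which: a cycle forces a common profile when it passes only through *last* existential quantifiers. Every other cycle can be broken with arbitrarily small error. Second, the bounded-model property fails. With three agents, there are sentences whose approximate models need unboundedly many actions.

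We therefore do not search for a model directly. The new criterion translates games into turn-based structures, called *scenarios*, in which agents and actions have disappeared. We then prove that every scenario can be replaced by one of computable size. The difficulty here is that infinitely many probabilistic obligations are created along a play and each may last forever, so rounding errors must not accumulate.

The result has three limits. Each agent is bound to its own variable, so the strategy sharing of SL[1G] is not covered. The threshold 1 is relaxed like any other, so the theorem complements the exact one for pure strategies and does not contain it. We obtain a computable bound on the running time, but claim no elementary one.

*Related works.* Song et al. [SZCTX19] study satisfiability for an alternating-time μ-calculus with next-step thresholds, a logic incomparable with PATL. Naumov and Ros [NR19] axiomatize a one-step coalition modality in stochastic games. Brice et al. [BHMST26] study model checking for coalitions that randomize independently, which is the semantics used here. For Markov chains, exact satisfiability is decidable for qualitative PCTL [BFKK08] and some quantitative fragments [KR18]. Relaxed thresholds appear in [DAK12], and our notion of approximate decision follows [GAC12]. Approximation of several non-nested reachability objectives in a given turn-based game is studied in [CFKSW13, ACKWW20].

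Several of our tools are borrowed. Theorem 1 is Martin's argument [Mar98, MS98], applied to an arbitrary prefix. Flesch and Solan [FS22] combine that argument with Nash's theorem to give every player her minmax value. The positive half of Theorem 2 uses Nash's fixed-point argument [Nas50]. Its negative half exploits the weakness of teams without shared randomness [vSK97]. The proof of Theorem 3 adapts reset strategies [GH10], Zielonka's recursion [Zie98], and the choice of scales made in strong regularity lemmas [AFKS00].

The main text contains the definitions and statements. The longer proofs are in the appendices.

## 2 Preliminaries

A *stochastic game* consists of finite sets $\mathrm{AP}$ of atomic propositions and $\mathrm{Ag}$ of agents, and a countable set $\mathrm{St}$ of states. States are labeled by subsets of $\mathrm{AP}$, and one of them is initial. At each state, every agent has a finite non-empty set of *actions*. A *decision* picks one action per agent and determines a probability distribution on $\mathrm{St}$. The game is *bounded* if the sizes of its action sets are bounded.

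A *track* (resp., *play*) is a finite non-empty (resp., infinite) sequence of states. A *strategy* maps each track to a mixed action available at its last state. Agents randomize independently. A starting state and one strategy per agent induce a probability measure on plays.

A *quantification prefix* $\wp$ lists every agent $a$ once, either existentially as $\langle\!\langle a\rangle\!\rangle$ or universally as $[\![a]\!]$. Let $u$ be a real function on the decisions of some finite action sets. Its *value* $\mathrm{val}_\wp(u)$ is obtained from the expectation of $u$ by reading $\wp$ as a sequence of maxima and minima over mixed actions. All these extrema are attained, by compactness.

An agent *responds optimally* if it picks a mixed action attaining its extremum, given the mixed actions of the agents before it. If all existential agents do so, the expectation of $u$ is at least $\mathrm{val}_\wp(u)$. The dual holds for universal agents. Responding in this way at every track defines strategies that respect the order of $\wp$.

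For a Borel set $W$ of plays from $s$, we define $\mathrm{val}_\wp(s,W)$ likewise from the probability of $W$, using suprema and infima over strategies.

We write $[d]=\{1,\dots,d\}$. Vectors are compared coordinatewise, and $|\cdot|$ is the Euclidean norm. A scalar added to a vector is added to every coordinate.

## 3 One-Goal Probabilistic Strategy Logic

**Syntax.** Since each agent has its own variable, we omit bindings.

**Definition 1 (PSL[1G] Syntax).** *Sentences* $\varphi$ and *goals* $\psi$ are given by the following grammar, where $p\in\mathrm{AP}$, $\wp$ is a prefix, and $t$ is rational:

$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\wp\,\mathsf P_{\ge t}\,\psi\mid\wp\,\mathsf P_{>t}\,\psi,$$

$$\psi::=\varphi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi\mid\psi\,\mathsf R\,\psi .$$

Sentences of the last two forms are *principal*. For $\delta\ge0$, the sentence $\varphi^\delta$ is obtained by replacing every threshold $t$ with $t-\delta$, at all nesting depths.

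**Semantics.** Sentences are evaluated at states, and goals on plays as in LTL. The sentence $\wp\,\mathsf P_{\ge t}\,\psi$ holds at $s$ if the statement "$\psi$ has probability at least $t$ from $s$" is true when strategies are quantified according to $\wp$. The strict version is analogous. A *model* of $\varphi$ is a game whose initial state satisfies $\varphi$.

The logic is closed under negation, since $\neg\wp\,\mathsf P_{\ge t}\,\psi\equiv\overline\wp\,\mathsf P_{>1-t}\,\neg\psi$, where $\overline\wp$ is the dual prefix. PATL\* is the fragment whose prefixes have at most two quantifier blocks.

Exact satisfiability is undecidable. Indeed, write a PCTL formula in positive normal form and use universal prefixes throughout. A Markov chain is a game with one action. Conversely, fixing one decision at each state of a game preserves every true sentence of this form. So the undecidability of PCTL satisfiability [CK24] transfers.

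**Example 1 (Minimax).** Consider
$$\varphi=[\![\alpha]\!]\langle\!\langle\beta\rangle\!\rangle\mathsf P_{\ge0.6}\,\mathsf Fp\ \wedge\ [\![\beta]\!]\langle\!\langle\alpha\rangle\!\rangle\mathsf P_{\ge0.6}\,\mathsf G\neg p .$$
With pure strategies, matching pennies is a model. With mixed strategies, $\varphi^\delta$ is satisfiable iff $\delta\ge0.1$, by Blackwell determinacy [Mar98].

**Example 2 (Defense against a team).** Let $\chi=[\![\beta]\!][\![\gamma]\!]\langle\!\langle\alpha\rangle\!\rangle\mathsf P_{\ge1}\,\mathsf X\neg p$ and
$$\varphi_\infty=[\![\alpha]\!]\langle\!\langle\beta\rangle\!\rangle\langle\!\langle\gamma\rangle\!\rangle\mathsf P_{\ge1}\,\mathsf Gp\ \wedge\ [\![\alpha]\!][\![\beta]\!][\![\gamma]\!]\mathsf P_{\ge1}\,\mathsf G\chi .$$
Again, each side wins when it knows the strategies of the other. This time $\varphi_\infty^\delta$ is satisfiable for every $\delta>0$, as Theorem 5 shows.

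## 4 Strategy Quantifications

**Elementariness.** We first reduce a guarantee on infinite plays to one-step guarantees. For a track $h$ and a function $e:\mathrm{St}\to[0,1]$, let $V_{\wp,h}(e)$ be the $\wp$-value of the payoff that maps each decision at the last state of $h$ to the expectation of $e$ at the next state.

**Theorem 1 (Elementariness).** *Let $W$ be a Borel set of plays from $s$, and let $t<\mathrm{val}_\wp(s,W)$. There is a function $D$ from tracks starting at $s$ to $[0,1]$ such that:*

1. *$D(s)\ge t$;*
2. *$D(h)\le V_{\wp,h}(s'\mapsto D(hs'))$ for every $h$;*
3. *$D$ is eventually $0$ along every play outside $W$.*

**Overlapping prefixes.** Next we ask when several one-step guarantees can be honored together. Let $(\wp_c)_{c\in C}$ be a finite indexed family of prefixes. We say that $c$ *owns* the agents that are existential in $\wp_c$.

**Definition 2 (Overlapping Prefixes).** Suppose no agent has two owners. The *dependence graph* has an edge $a\to b$ whenever $b$ has an owner $c$ and $a$ precedes $b$ in $\wp_c$. The family is *overlapping* if no agent has two owners and every agent on a cycle is the last existential agent in the prefix of its owner.

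The two prefixes of Example 1 overlap. In Example 2, the prefixes of $\chi$ and of the first conjunct do not, since $\beta$ lies on the cycle $\alpha\to\beta\to\alpha$ and is followed by $\gamma$.

**Theorem 2 (Overlapping Dichotomy).** *Let $(\wp_c)_{c\in C}$ be a finite family of prefixes.*

1. *Suppose the family is overlapping. For all finite action sets and payoffs $(u_c)_{c\in C}$, there is one mixed profile under which every $u_c$ has expectation at least $\mathrm{val}_{\wp_c}(u_c)$.*
2. *For any family and any rational $\varepsilon>0$, one can compute finite action sets and a map $\mathrm{out}$ from decisions to overlapping subfamilies of $C$ such that, for every $c$, the indicator of the event $c\in\mathrm{out}$ has $\wp_c$-value at least $1-\varepsilon$. With at most two agents, one can take $\varepsilon=0$.*

Item 2 says that Item 1 is the only constraint linking the values of different prefixes. This gives a representation theorem for finite games with any number of players.

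**Corollary 1 (Realizable Values).** *Let $O$ be a finite set of outcomes. For $c\in C$, let $u_c:O\to\mathbb R$ and $t_c\in\mathbb R$. The following are equivalent:*

1. *some finite one-shot game, whose decisions yield lotteries on $O$, has $\mathrm{val}_{\wp_c}(u_c)>t_c$ for all $c$;*
2. *for every overlapping $S\subseteq C$, some lottery gives each $u_c$ with $c\in S$ an expectation above $t_c$.*

*Proof.* Item 1 of Theorem 2 gives the required lotteries. Conversely, use Item 2 with a small $\varepsilon$, and play the lottery for $S$ when $\mathrm{out}=S$. ∎

## 5 Finite Copies

This section gives the tool that bounds the size of scenarios. It concerns Markov decision processes in which several *threads* run along each play. Intuitively, a thread is a pending obligation. Threads may merge or stop.

**Definition 3 (Processes).** A *scheme* consists of:

- a finite directed graph of *labels* without dead ends;
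- a partition of the labels into *choice* and *random* ones, and a priority for each label;
- a number $d\ge0$ of threads;
- for each label $v$, a map $\theta_v$ sending each thread $i\in[d]$ either to a thread or to a payoff in $[-1,1]$.

An *entry* of label $v$ is a distribution on states labeled $v$. A *process* over the scheme is a countable set of labeled states of three kinds:

- a *terminal* state carries a payoff vector in $[-1,1]^d$;
- a non-terminal state with random label $v$ has a distribution on states whose labels are successors of $v$;
- a non-terminal state with choice label $v$ has one entry for each successor label of $v$.

The process is *simple* if every entry in the last clause is a single state.

At choice states, an opponent called *Spoiler* selects the entry. His strategies may be randomized and history-dependent. When the play leaves a state labeled $v$, thread $i$ continues as thread $\theta_v(i)$, or stops with payoff $\theta_v(i)$. A thread that reaches a terminal state receives its coordinate of the payoff vector. A thread that runs forever receives $1$.

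Let $\mathrm{val}_T(s,i)$ be the infimum, over Spoiler's strategies, of the expected payoff of thread $i$ from $s$ in the process $T$. This defines a vector $\mathrm{val}_T(s)$, which we extend to entries by expectation. A process is *winning* if, from every state and under every strategy, almost every play is finite or has an even highest recurring priority.

**Definition 4 (Copies).** A *$\delta$-copy* of $T$ at $s$ is a finite winning process $M$ over the same scheme, with an entry $e$ having the label of $s$, such that:

1. $\mathrm{val}_M(e)\ge\mathrm{val}_T(s)-\delta$;
2. each terminal state of $M$ is a duplicate of a terminal state of $T$;
3. each non-terminal state $m$ of $M$ has a non-terminal *representative* $s_m$ in $T$ with the same label, and $\mathrm{val}_M(m)\ge\mathrm{val}_T(s_m)-\delta$ if this is a choice label.

Item 3 is what handles nested sentences, since it preserves all guarantees at every choice state.

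**Theorem 3 (Finite Copies).** *There is a computable function $N(n,d,\delta)$ such that every simple winning process with at most $n$ labels and $d$ threads has, at each of its states, a $\delta$-copy with at most $N(n,d,\delta)$ states.*

The proof treats long-lived and short-lived threads differently. A short-lived thread is rounded only a few times. The values promised to the long-lived threads stay frozen until they can be moved with a strict gain, and this gain pays for the rounding.

## 6 Model Properties

**Scenarios.** Fix a sentence $\varphi$. Let $\Phi$ be the set of its principal subsentences, and let $c\in\Phi$ have prefix $\wp_c$, threshold $t_c$ and goal $\psi_c$. Call $c$ *universal* if $\wp_c$ has no existential agent.

A *type* is a subset of $\mathrm{AP}\cup\Phi$. We evaluate $\varphi$ on types, and goals on sequences of types, by treating their maximal principal subsentences as atoms. These atoms occur only positively.

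Consider the family containing two indices $(c,\mathrm{new})$ and $(c,\mathrm{old})$ for every non-universal $c$, both with prefix $\wp_c$. A *move* is an overlapping subfamily of it. Intuitively, a move lists the obligations that must be honored in the current step. No move contains both indices of the same $c$, as they own a common agent.

A word $(\sigma_0,o_0)(\sigma_1,o_1)\cdots$ of types and moves *honors* $c$ if either $c$ is universal, or $(c,\mathrm{new})\in o_0$ and $(c,\mathrm{old})\in o_j$ for all $j\ge1$. Let $L_c$ be the set of words that do not honor $c$ or whose type sequence satisfies $\psi_c$. This language is effectively ω-regular.

**Definition 5 (Scenarios).** An *$\eta$-scenario* for $\varphi$ is a countable Markov decision process whose states are labeled by types and in which Spoiler may select any move at any state. It must satisfy two conditions:

1. the type of some state satisfies $\varphi$;
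2. from every state whose type contains $c$, the language $L_c$ has probability at least $t_c-\eta$ under every strategy of Spoiler.

**Lemma 1 (Games and Scenarios).**

1. *If $\varphi$ is satisfiable, it has an $\eta$-scenario for every $\eta>0$.*
2. *If $\varphi$ has an $\eta$-scenario and $\delta>\eta$, then $\varphi^\delta$ has a model. If the scenario is finite and there are at most two agents, the model can be taken finite.*

**Bounded scenarios.** Theorem 3 now gives our substitute for the bounded tree-model property.

**Theorem 4 (Bounded-Scenario Property).** *From $\varphi$ and a rational $\eta>0$ one can compute $N$ such that, if $\varphi$ has an $\eta$-scenario, it has a $3\eta$-scenario with at most $N$ states.*

The corresponding statement for games is false.

**Theorem 5 (Negative Model Property).** *For $0<\delta<1/2$, the sentence $\varphi_\infty^\delta$ of Example 2 has a model but no bounded model.*

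## 7 Satisfiability Procedure

**Theorem 6 (PSL[1G] Approximate Satisfiability).** *There is an algorithm that, given a sentence $\varphi$ and a rational $\delta>0$, either correctly reports that $\varphi$ is unsatisfiable or outputs a computable model of $\varphi^\delta$ with algebraic probabilities. With at most two agents, the model is finite.*

*Proof.* Let $N$ be the bound of Theorem 4 for $\eta=\delta/6$. We decide whether $\varphi$ has a $\delta/2$-scenario with at most $N$ states.

Enumerate the types of the states and the supports of the transitions, leaving the positive probabilities as unknowns. For each $c$, take the product with a deterministic parity automaton for $L_c$. Spoiler's maximal probability of rejection equals his maximal probability of reaching a rejecting end component. These components depend only on the supports, and maximal reachability probabilities are the least non-negative solution of the Bellman inequalities [BK08, Ch. 10]. Hence Definition 5 becomes an existential sentence over the reals. By Tarski's theorem, we can decide it and find an algebraic solution if there is one.

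If there is no such scenario, then $\varphi$ is unsatisfiable by Lemma 1(1) and Theorem 4. Otherwise, the construction proving Lemma 1(2), which is effective, gives the model. ∎

Running the algorithm on $\varphi^{j\delta}$, for $j=0,1,2,\dots$, gives the following.

**Corollary 2.** *If $\varphi^\delta$ is satisfiable for some $\delta$, then $\inf\{\delta\ge0:\varphi^\delta\text{ is satisfiable}\}$ can be computed to any precision.*

PATL\* is also used with *shared randomness*, where each of the two blocks of a prefix picks a strategy over its joint actions (see [BHMST26]). Our proof covers that semantics too.

**Corollary 3.** *Theorem 6 holds for PATL\* with shared randomness, and there the model is finite for any number of agents.*

*Proof.* Theorem 1 applies, with each block viewed as one agent. By the minimax theorem, the existential block can guarantee its one-step value without seeing its opponent's choice. Call a family overlapping if its existential blocks are pairwise disjoint. Then the product of optimal joint mixed actions gives Theorem 2(1). Theorem 2(2) holds with $\varepsilon=0$, because only Case 1 of its proof arises. The remaining arguments are unchanged. ∎

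## A Proofs of Section 4

**Proof of Theorem 1.** If $t\le0$, take $D=0$. Otherwise, write $V_h$ for $V_{\wp,h}$. This operator is monotone and commutes with adding constants.

Consider the following game of perfect information. A position is a track $h$ with a number $x\in(0,1]$, and play starts at $(s,t)$. Player I proposes $e:\mathrm{St}\to[0,1]$ with $V_h(e)\ge x$. Player II picks $s'$ with $e(s')>0$, and the position becomes $(hs',e(s'))$. Both players always have a move. Player I wins if the resulting play is in $W$. The winning set is Borel, so the game is determined [Mar75].

Suppose Player I has a winning strategy. Let $D(s)=t$. If $D(h)>0$, let $D(hs')=e(s')$, where $e$ is his proposal at $h$. If $D(h)=0$, let $D(hs')=0$. Items 1 and 2 are immediate. A play along which $D$ stays positive follows his strategy, so it is in $W$. This gives Item 3.

Suppose instead that Player II has a winning strategy, and fix $\varepsilon>0$. We define some tracks to be *live*. Each live $h$ comes with a partial run that follows her strategy and ends at a position $(h,x(h))$. The track $s$ is live, with $x(s)=t$. For live $h$, let $e_h(s')$ be the infimum of $e(s')$ over the legal proposals $e$ that she answers with $s'$, where $\inf\emptyset=1$.

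We claim that $V_h(e_h)\le x(h)$. Otherwise, $e=\max(e_h-\zeta,0)$ is legal for some $\zeta>0$. Her answer $s'$ has $e(s')>0$, so $e_h(s')\le e(s')=e_h(s')-\zeta$, which is absurd.

If $e_h(s')<1$, make $hs'$ live by extending the run with a proposal $e$ that she answers with $s'$ and that has $e(s')\le e_h(s')+\varepsilon2^{-|h|}$. Set $x=1$ on all tracks that are not live. Then, for every $h$,
$$V_h(s'\mapsto x(hs'))\le x(h)+\varepsilon2^{-|h|}.$$

Let the universal agents respond optimally to these payoffs at every track. The expectation of $x$ then stays below $t+\varepsilon$. A play whose prefixes are all live is won by Player II, so $x$ is eventually $1$ on every play in $W$. By Fatou's lemma, $W$ has probability at most $t+\varepsilon$. Hence $\mathrm{val}_\wp(s,W)\le t$, a contradiction. ∎

**Proof of Theorem 2, Item 1.** We fix mixed actions one strongly connected component of the dependence graph at a time, in topological order. We ensure that each owned agent responds optimally for its owner's prefix and payoff. This suffices, by Section 2.

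An agent without an owner has no incoming edge and gets an arbitrary action. An owned agent on no cycle responds optimally to its predecessors, which are already fixed.

In any other component, every agent $a$ is the last existential agent of its owner $c$. So $a$ has to maximize the minimum of the expectation of $u_c$ over the agents after it. This function is continuous, and it is concave in the mixed action of $a$, being a minimum of linear functions. Its other arguments are either fixed already or belong to the component. Kakutani's theorem gives simultaneous optimal responses for the whole component. ∎

**Proof of Theorem 2, Item 2.** We first treat one non-overlapping subfamily $S$. Given $\varepsilon'>0$, we build finite action sets and sets $E_c$ of decisions, for $c\in S$, such that
$$\bigcap_{c\in S}E_c=\emptyset\qquad\text{and}\qquad\mathrm{val}_{\wp_c}(\mathbf 1_{E_c})\ge1-\varepsilon'.$$
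Agents that are not mentioned below have a single action.

*Case 1: an agent has two owners $c,c'$.* This agent picks a bit. Let $E_c$ be the event that the bit is $0$, let $E_{c'}$ be its complement, and let the other sets contain all decisions. There is no error.

*Case 2: owners are unique, and some cycle passes through a non-last agent.* Call an edge $a\to b$ *external* if $a$ is universal in the prefix of the owner of $b$. Call it *wide* if, moreover, $a$ precedes two agents with that owner.

Non-external edges go forward within one prefix, so our cycle has an external edge. Replace each external edge, together with the maximal run of non-external edges after it, by a single external edge. The replacement that absorbs or ends at the non-last agent is wide. So some cycle of external edges contains a wide edge.

Take a shortest such cycle $a_0\to a_1\to\dots\to a_{k-1}\to a_0$, with $a_{k-1}\to a_0$ wide. Let $b\ne a_0$ be an agent with the same owner as $a_0$ that comes after $a_{k-1}$ in that prefix. Then $b$ is not on the cycle, since otherwise the wide edge $a_{k-1}\to b$ would close a shorter one.

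Let $L\ge k/\varepsilon'$ be an integer. Agent $b$ picks an element $y\in[L^k]$. Agent $a_j$ picks a set $A_j\subseteq[L^k]$ with at most $L^j$ elements. Consider the events
$$F_0:\ y\in A_0\text{ and }y\notin A_{k-1},\qquad F_j:\ y\in A_{j-1}\Rightarrow y\in A_j\quad(1\le j<k).$$
They cannot all occur. Let $E_c$ be the intersection of those $F_j$ for which $c$ owns $a_j$.

For $j\ge1$, the owner of $a_j$ knows the distribution of $A_{j-1}$. It takes for $A_j$ the set of elements that belong to $A_{j-1}$ with probability at least $1/L$. There are at most $L^j$ of them. Since $y$ and $A_{j-1}$ are chosen by different agents, they are independent. So $F_j$ fails with probability at most $1/L$, whatever the distribution of $y$ is.

The owner of $a_0$ and $b$ knows the distribution of $A_{k-1}$. Some element $y$ belongs to $A_{k-1}$ with probability at most $L^{k-1}/L^k=1/L$. The owner plays this $y$ and $A_0=\{y\}$. Thus every $E_c$ can be ensured with probability at least $1-k/L$.

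Finally, take the product of these action sets over all non-overlapping $S\subseteq C$, with $\varepsilon'=\varepsilon2^{-|C|}$. Let $\mathrm{out}$ consist of those $c$ such that, for every such $S$ containing $c$, the $S$-component of the decision lies in the corresponding $E_c$. Then $\mathrm{out}$ contains no non-overlapping subfamily, so it is overlapping. The agents owned by $c$ play as above in each component, responding to marginals. A union bound gives the value $1-\varepsilon$.

With at most two agents, Case 2 cannot occur, since it needs three. ∎

## B Proofs of Section 5

In this appendix, *bounded* means at most a computable function of the number of labels, the number of threads and the tolerance. All tolerances are rational and at most $1$.

### Basic tools

**Certificates.** A *certificate* for a process is a function $f\le1$ on pairs of states and threads, bounded below, with the following properties.

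- At a terminal state, $f$ is at most the payoff.
- If thread $i$ stops at $s$, then $f(s,i)$ is at most its payoff.
- Otherwise, for $s$ labeled $v$, the number $f(s,i)$ is at most the expectation of $f(\cdot,\theta_v(i))$ at the next state, for every choice of Spoiler.

Along a thread, a certificate is a bounded submartingale. Since running forever pays $1$, every certificate is below $\mathrm{val}$. The function $\mathrm{val}$ is itself a certificate, and it satisfies the conditions with equality, taking the minimum at choice states. Subtracting a non-negative constant from a certificate gives a certificate.

**Gluing.** We assemble processes from winning *pieces*. Some terminal states of the pieces are declared *ports*. Each port is *linked* to an entry of the same label, and transitions into the port are redirected to that entry. There will be no cycle made of links alone.

Suppose each piece has a certificate, and the certificate at each port is at most its expectation under the linked entry. Then together they form a certificate of the glued process. Unless stated otherwise, we use the values of the pieces as certificates.

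The glued process is winning on the event that only finitely many links are used. Indeed, condition on the history up to the $j$-th link. The event that no further link is used and the parity condition fails has probability $0$, since the current piece is winning.

**Lemma 2 (Scale Gap).** *Let $h$ be a computable function on positive rationals with $0<h(t)<t$. Given $t_0>0$ and $m$, one can compute $t_{\min}>0$ such that, for any $m$ reals, there is a rational $t\in[t_{\min},t_0]$ for which none of them lies in $[h(t),t]$.*

*Proof.* Put $t_{j+1}=h(t_j)/2$. The $m+1$ intervals $[h(t_j),t_j]$, for $0\le j\le m$, are disjoint. ∎

The next lemma turns a small risk into no risk. Given a set of *bad* states, the *risk* of a state is the supremum, over Spoiler's strategies, of the probability of reaching a bad state from it.

**Lemma 3 (Risk Removal).** *From $n,d,\tau$ one can compute $\rho\in(0,1)$ with the following property. Let $T$ be a simple winning process with at most $n$ labels and $d$ threads, and let $s$ have risk at most $\rho$. Then some set of non-bad states containing $s$ becomes, after redirecting random transitions, a simple winning process $T'$ with $\mathrm{val}_{T'}\ge\mathrm{val}_T-\tau$.*

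*Proof.* Let $r$ denote the risk. Group the states into boundedly many cells, by label and by value vector rounded to mesh $\tau/2$. Apply Lemma 2 to the infima of $r$ over the cells. We get $\gamma\in[\gamma_{\min},1]$ such that no infimum lies in $[\tau\gamma/6,\gamma]$.

Put $\beta=\tau\gamma/3$ and $\rho=\tau\gamma_{\min}/6$. Keep the states with $r<\beta$. All successors of a kept choice state are kept. A transition from a kept random state $s_1$ to a state $s_2$ that is not kept is redirected as follows.

- If $r(s_2)<\gamma$, send it to a state in the cell of $s_2$ with risk below $\beta/2$. One exists by the choice of $\gamma$.
- If $r(s_2)\ge\gamma$, send it to a successor of $s_1$ with risk at most $r(s_1)$. One exists because $r(s_1)$ is the average risk of the successors.

Let $f=\mathrm{val}_T-3r/\gamma$. On kept states, $f$ satisfies the certificate inequalities of $T$, and $f\ge\mathrm{val}_T-\tau\ge-2$. No redirection decreases $f$. In the first case, the value drops by at most $\tau/2$ and $3r/\gamma$ drops by at least $\tau/2$. In the second case, $f(s_2)\le-2$. So $f$ is a certificate for $T'$.

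In $T'$, the risk $r$ is a non-negative supermartingale, and each redirection lowers it by at least $\beta/2$ more. So almost surely only finitely many redirections are used. After the last one the play follows $T$, and therefore $T'$ is winning. ∎

### The induction

Say that the first $k$ threads are *persistent* if $\theta_v(i)=i$ for all $i\le k$ and all labels $v$ of non-terminal states. Let $\mathcal P(d,k)$ be the statement of Theorem 3 restricted to processes with $d$ threads, the first $k$ of which are persistent. We prove $\mathcal P(d,k)$ by induction on $d$ and, for fixed $d$, by downward induction on $k$. Theorem 3 is $\mathcal P(d,0)$.

Let $T$ have $k$ persistent threads, and let $s$ be a state. An *epoch* from $s$ simulates $T$ and remembers the set $S$ of current positions of the threads that were present at $s$. Initially $S=[d]$, and always $S\supseteq[k]$. The epoch ends at the first time after the start at which $S=[k]$. If the state reached is not terminal in $T$, it becomes a terminal state of the epoch, called an *end*. We are free to choose the payoffs of the ends.

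**Lemma 4 (Epochs).** *Assume $\mathcal P(d,j)$ for all $j>k$. For any payoffs at the ends, the epoch from $s$ has a bounded $\delta$-copy whose entry is a single state that is not an end.*

*Proof.* Call a step *critical* if it is the first one or decreases $|S|$. This is determined by the state that the step leaves. A play has at most $d+1$ critical steps.

Between two critical steps, $|S|$ is a constant $j>k$ and the thread maps are injective on $S$. Record in the labels a renaming of the threads that keeps $S$ in the first $j$ positions. Such a segment then has $j$ persistent threads. Stop it at the states that take a critical step, with their values as payoffs. By $\mathcal P(d,j)$, it has a bounded copy.

A single step also has a bounded copy, with no error. A choice state has boundedly many successors. At a random state, Carathéodory's theorem gives a distribution on at most $d+1$ successors with the same expected value vector.

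Concatenate these copies, each with tolerance $\delta/(2d+2)$, and forget the extra label components. A play meets at most $2d+2$ pieces. On each piece, take as certificate its value minus the total tolerance of the pieces that can follow it. ∎

In the next two lemmas we first apply $t\mapsto(1+t)/2$ to all payoffs, which only rescales the tolerance. So we may assume that $x=\mathrm{val}_T$ takes values in $[0,1]$. The pieces we build have payoffs in $[-1,1]$.

**Lemma 5 (Persistent Threads).** *Let $k\ge1$. If $\mathcal P(d-k,0)$ holds, and $\mathcal P(d,j)$ holds for all $j>k$, then $\mathcal P(d,k)$ holds.*

*Proof.* **Setting.** For every random label $v$ of a non-terminal state, and every state $s'$ whose label is a successor of $v$, add a state labeled $v$ that moves to $s'$ with probability $1$. This changes no existing value, and a copy of the enlarged process is a copy of $T$.

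Write $x(s)=(\xi(s),z(s))$, where $\xi$ consists of the first $k$ coordinates. Put $\tau=\delta/8$ and $\kappa=\tau/(k+2)$, and define
$$g(\xi)=\xi-\kappa\,(k+2-|\xi|^2),\qquad B=\{b\in\mathbb R^k:b\ge0,\ |b|=\kappa\}.$$
Each coordinate of $g$ is convex and non-decreasing on $[0,1]^k$. For $\xi,\xi'\in[0,1]^k$, $b\in B$ and $\gamma\ge0$, we have
$$\xi-\tau\le g(\xi)+b\le\xi-\kappa,\qquad\xi'\ge\xi-\gamma\ \Rightarrow\ g(\xi')\ge g(\xi)-2\gamma.\tag{1}$$

Group the states into boundedly many *cells*, by label and by $z$ rounded to mesh $\tau$. Let $\rho$ be given by Lemma 3 for $d-k$ threads and tolerance $\tau$. For $r>0$, put
$$\alpha(r)=\rho\kappa r^2,\qquad\gamma(r)=\kappa\,\alpha(r)^2/(32k^2).$$
Let $r_{\min}$ be given by Lemma 2 for the function $\gamma$, with $t_0=\kappa/2$ and $m$ the bound on the number of cells. Put $\varepsilon=\gamma(r_{\min})$.

We build two kinds of pieces, $A(s,b)$ and $F(s,b)$, for states $s$ and vectors $b\in B$.

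**Active pieces.** Take the epoch from $s$, and give an end $s'$ the payoff
$$\big(g(\xi(s'))+b,\ z(s')-7\tau\big).$$
Consider the function that equals $g(\xi)+b$ on the first $k$ threads, $x-\tau$ on the other threads in $S$, and $x-7\tau$ on the threads outside $S$. It is a certificate for the epoch. For the first $k$ threads, this follows from monotonicity and Jensen's inequality. For the others, it follows from (1) and the fact that threads in $S$ stay in $S$.

Let $A(s,b)$ be a bounded $\varepsilon$-copy of this epoch, given by Lemma 4. Its ends are ports. Its entry has value at least
$$\big(g(\xi(s))+b-\varepsilon,\ z(s)-2\tau\big),\tag{2}$$
and each of its non-terminal choice states is within $8\tau$ of a representative.

**Frozen pieces.** Fix $(s,b)$ and put
$$\xi^*=\xi(s),\qquad p=g(\xi^*),\qquad y=p+b,\qquad w=b/\kappa .$$
The vector $y$ is the promise that we keep frozen. For each cell, consider the infimum of $\max_i(\xi^*_i-\xi_i(s'))$ over its states $s'$. By Lemma 2, there is $r\in[r_{\min},\kappa/2]$ such that none of these infima lies in $[\gamma(r),r]$. Write $\alpha=\alpha(r)$ and $\gamma=\gamma(r)$, and note that $\varepsilon\le\gamma$.

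Let $\phi(s')=w\cdot(g(\xi(s'))-p)$. Call a label *high* if some state with that label has $\phi\ge\alpha$. Classify each state $s'$ by the first applicable case:

- it is an *exit* if its label is high and $\xi(s')\ge\xi^*-r$;
- it is *bad* if $\|\xi(s')-\xi^*\|_\infty>r$;
- it is *final* if it is terminal in $T$;
- otherwise it is *running*.

*Claim 1. From $s$, the first non-running state is bad with probability at most $\rho$, under every strategy.*

Let $\xi_t$ be the vector $\xi$ at time $t$, stopped at the first non-running state. If that state is an exit selected by Spoiler, stop one step earlier. Each coordinate of $\xi_t$ is a submartingale starting at $\xi^*$.

Every state recorded in this way has $\phi<\alpha$. A running state has a label that is not high. A successor of a running random state has the same $\xi$ as one of the added states with that random label, which is not high. A successor $s'$ of a running choice state has $\xi(s')\ge\xi^*-r$, so it is an exit or its label is not high.

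Put $W=\sum_iw_i$, so that $W\ge1$. Expanding $g$ gives
$$w\cdot(g(\xi_t)-p)=(w+2\kappa W\xi^*)\cdot(\xi_t-\xi^*)+\kappa W\,|\xi_t-\xi^*|^2 .$$
The first term on the right has non-negative expectation. Hence $\mathbb E|\xi_t-\xi^*|^2\le\alpha/\kappa$ for all $t$. By Markov's inequality, a bad state is reached with probability at most $\alpha/(\kappa r^2)=\rho$. This proves the claim.

*Claim 2. For every exit $s'$, some mixture of the entries of two active pieces has the label of $s'$ and value at least $(y+\varepsilon,\ z(s')-4\tau)$.*

By the choice of $r$, the cell of $s'$ contains a state $s_1$ with $\xi(s_1)\ge\xi^*-\gamma$. By (1), $g(\xi(s_1))\ge p-2\gamma$. Since the label is high, some state $s_2$ with that label has $w\cdot u\ge\alpha$, where $u=g(\xi(s_2))-p$. Note that $|u|^2\le4k$.

Let $\lambda=\kappa\alpha/(4k)$, so that $\lambda\le\tau/2$. Then
$$|b-\lambda u|^2\le\kappa^2-2\lambda\kappa\alpha+4k\lambda^2=\kappa^2\big(1-\alpha^2/(4k)\big).$$
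Thus $|b-\lambda u|\le\kappa-\kappa\alpha^2/(8k)\le\kappa-4\gamma\sqrt k$. So the vector $b-\lambda u+4\gamma$ has norm at most $\kappa$, and it is below some $b'\in B$.

Enter $A(s_1,b')$ with probability $1-\lambda$ and $A(s_2,b')$ with probability $\lambda$. By (2), the first $k$ threads get at least
$$(p+\lambda u-2\gamma)+b'-\varepsilon\ \ge\ y+2\gamma-\varepsilon\ \ge\ y+\varepsilon .$$
The others get at least $(1-\lambda)(z(s')-3\tau)-\lambda\ge z(s')-4\tau$. This proves the claim.

Now form a process with only the last $d-k$ threads. Its non-terminal states are the running ones. Exits and bad states get payoff $z-4\tau$, and final states keep their payoff $z$. A thread that would merge into a thread $i\le k$ stops instead, with payoff $y_i+\varepsilon$.

The function $z-4\tau$ is a certificate for this process. Indeed, a thread merging into $i$ at a running state has the same value there as thread $i$. That value is at most $\xi_i^*+r\le y_i+2\tau$.

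By Claim 1 and Lemma 3, we can remove the bad states at cost $\tau$. By $\mathcal P(d-k,0)$, the result has a bounded $\tau$-copy at $s$. Restore the first $k$ threads in this copy. Give them payoff $y+\varepsilon$ at exits, and their original payoff at final states. The latter is at least $\xi^*-r\ge y+\varepsilon$, by (1). Call the result $F(s,b)$. Its exits are ports.

The first $k$ threads have value at least $y+\varepsilon$ throughout $F(s,b)$, so restoring them does not lower the other values. The entry has value at least
$$\big(g(\xi(s))+b+\varepsilon,\ z(s)-6\tau\big).\tag{3}$$
Representatives are running states, so they have $\xi\le\xi^*+r\le y+2\tau$. Thus each non-terminal choice state is within $6\tau$ of its representative.

**Assembly.** Group the pairs $(s,b)$ by the cell of $s$ and by $g(\xi(s))+b$ rounded to mesh $\varepsilon/2$. Select one pair from each class, and one more pair whose state is the one at which we want a copy. Take the frozen pieces of the selected pairs. Link their exits as in Claim 2, adding the active pieces required. Link an end $s'$ of an active piece $A(\cdot,b)$ to the frozen piece selected for the class of $(s',b)$.

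By Claim 2 and (3), every link satisfies the gluing condition. Moreover, a link leaving an active piece raises the certificate of thread $1$ by at least $\varepsilon/2$. This certificate is a submartingale in $[-1,1]$, so the expected number of such links is at most $4/\varepsilon$. Hence the glued process is winning. It has bounded size, and it is an $8\tau$-copy by the estimates above. ∎

**Lemma 6 (No Persistent Thread).** *If $\mathcal P(d,j)$ holds for all $j>0$, then $\mathcal P(d,0)$ holds.*

*Proof.* We use induction on the number of labels that occur on non-terminal states. If there are none, the claim is trivial. Otherwise, let $v^*$ be such a label of highest priority, and put $\tau=\delta/6$.

We choose a label $v_0$ of some non-terminal state. If the priority of $v^*$ is even, let $v_0=v^*$. If it is odd, we choose $v_0$ together with an *escape*. This is a bounded winning process with an entry of label $v_0$ that satisfies Items 2 and 3 of Definition 4 with tolerance $2\tau$. There are three cases.

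- Some non-terminal random state has a terminal successor. The escape is this state, moving to that successor with probability $1$.
- Some non-terminal choice state has only terminal successors. The escape is this state with its successors.
- Neither holds. Declare bad the non-terminal states labeled $v^*$, and take $\rho$ from Lemma 3 with tolerance $\tau$. We show below that some non-terminal state has risk at most $\rho$. Lemma 3 then removes $v^*$ from the non-terminal states, and the induction hypothesis gives a $\tau$-copy at that state. This is the escape.

For the third case, suppose all non-terminal states have risk above $\rho$. Random steps never reach a terminal state, and Spoiler can always avoid selecting one. So from each non-terminal state he can reach a bad state with probability above $\rho$, in finitely many steps and without terminating. By repeating this, he visits $v^*$ infinitely often almost surely. This contradicts the fact that $T$ is winning.

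We now build two kinds of pieces.

For $F(s)$, make the non-terminal states labeled $v_0$ terminal, with payoff $x-3\tau$. The function $x-3\tau$ is a certificate. The induction hypothesis gives a bounded $\tau$-copy $F(s)$ at $s$. The new terminal states are its ports, and its entry has value at least $x(s)-4\tau$.

For $A(s)$, take the epoch from $s$ with payoff $x-5\tau$ at its ends. Since $S$ is empty at the ends, the function equal to $x$ on $S$ and to $x-5\tau$ off $S$ is a certificate. Lemma 4 gives a bounded $\tau$-copy $A(s)$. Its ends are its ports, and its entry has value at least $x(s)-\tau$.

Group the states into cells by label and by $x$ rounded to mesh $\tau$. Take one piece $F$ for a state of each cell, and one for the state at which we want a copy. Link each end to the piece $F$ of its cell. In the even case, link each port $s'$ of a piece $F$ to $A(s')$. In the odd case, link it to the escape with probability $\tau$ and to $A(s')$ otherwise. The resulting entry has value at least $(1-\tau)(x(s')-\tau)-\tau\ge x(s')-3\tau$. So all links satisfy the gluing condition, and all estimates of Definition 4 hold within $6\tau$.

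A play that uses infinitely many links passes through ports labeled $v_0$ infinitely often. In the even case, it satisfies the parity condition. In the odd case, such plays have probability $0$, since each passage escapes with probability $\tau$. Hence the glued process is winning. ∎

Lemmas 5 and 6 complete the induction. All bounds are obtained by computable operations from bounds that come earlier in it. This proves Theorem 3. ∎

## C Proofs of Section 6

**Proof of Lemma 1, Item 1.** Take a model of $\varphi$, and give each state the type consisting of the propositions and principal subsentences true there. If $c$ holds at $s$, the set of plays satisfying $\psi_c$ has $\wp_c$-value at least $t_c$. Let $D_{c,s}$ be given by Theorem 1 for the number $t_c-\eta$.

The states of the scenario are the sequences $s_0o_0s_1\cdots s_n$ of game states and moves that start at the initial state. Such a sequence has the type of $s_n$. An *obligation* is a pair $(c,j)$ with $j\le n$ and $c$ true at $s_j$.

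Suppose Spoiler selects the move $o_n$. Call $(c,j)$ *due* if $c$ is universal, or if $(c,\mathrm{new})\in o_j$ and $(c,\mathrm{old})\in o_i$ for all $j<i\le n$. Each index in $o_n$ accounts for at most one due obligation. Give that index the payoff "expectation of $D_{c,s_j}$ after the next transition", and give any unused index the payoff $0$.

Since $o_n$ is overlapping, Theorem 2(1) gives one mixed profile that meets the values of all these payoffs. By Theorem 1(2), under this profile $D_{c,s_j}$ does not decrease in expectation, for any due non-universal obligation. For universal obligations, this is true under every profile. The scenario draws $s_{n+1}$ according to this profile.

Fix an obligation $(c,j)$ and a strategy of Spoiler from time $j$. Stop $D_{c,s_j}$ as soon as the obligation is not due. The result is a submartingale in $[0,1]$ that starts at $t_c-\eta$ or above. On a word outside $L_c$, the obligation is always due and $\psi_c$ fails, so the submartingale tends to $0$. Hence $L_c$ has probability at least $t_c-\eta$. ∎

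**Proof of Lemma 1, Item 2.** The states of the game are pairs $(m,n)$ of a scenario state and a natural number. The state $(m,n)$ is labeled by the propositions in the type of $m$. The initial state is $(m_0,0)$, where the type of $m_0$ satisfies $\varphi$.

At $(m,n)$, use the action sets of Theorem 2(2) for the family of all indices, with error $\varepsilon_n=(\delta-\eta)2^{-n-2}$. A decision yields a move $\mathrm{out}$. The next state is $(m',n+1)$, where $m'$ is drawn as in the scenario after that move.

We show by induction on nesting that $c^\delta$ holds at $(m,n)$ whenever $c$ is in the type of $m$. If $c$ is not universal, let its existential agents respond optimally to the event $(c,\mathrm{new})\in\mathrm{out}$ in the first step, and to the event $(c,\mathrm{old})\in\mathrm{out}$ in all later steps. Whatever the universal agents do, $c$ is honored except with probability $\sum_j\varepsilon_j\le(\delta-\eta)/2$. If $c$ is universal, it is always honored.

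Any strategy profile induces a randomized strategy of Spoiler, so $L_c$ has probability at least $t_c-\eta$. Thus the type sequence satisfies $\psi_c$ with probability greater than $t_c-\delta$. Principal subsentences occur positively in $\psi_c$. By the induction hypothesis, every such play satisfies the relaxed goal. This proves $c^\delta$, and $\varphi^\delta$ follows by positivity again.

With at most two agents, the errors are $0$ and the counter $n$ can be dropped. ∎

**Proof of Theorem 4.** Let $\mathcal A$ be the disjoint union of deterministic parity automata for the languages $L_c$, with initial states $q_c$. For a scenario state $m$ and an automaton state $q$, let $x(m,q)$ be the infimum, over Spoiler's strategies, of the probability that $\mathcal A$ accepts from $q$. Put $K(m)=\{q:x(m,q)\le\eta\}$.

We define a simple process $T$ without terminal states, whose threads are the states of $\mathcal A$.

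- Each scenario state $m$ is a choice state, labeled by its type $\sigma$ and by $K(m)$. Threads in $K(m)$ stop there with payoff $0$, and the others are unchanged.
- Selecting the move $o$ leads to a random state labeled $(\sigma,o)$. There, every thread takes the transition of $\mathcal A$ on $(\sigma,o)$, and the next state is drawn as in the scenario.

The function $x-\eta$, extended to random states by expectation, is a certificate. So $\mathrm{val}_T\ge x-\eta$.

Let $\Omega$ be the following condition on label sequences: every thread, started at any time, either stops or follows an accepting run of $\mathcal A$. This condition is ω-regular and prefix-independent.

It holds almost surely, from every state and under every strategy. Indeed, as long as a thread does not stop, its conditional probability of acceptance at choice states exceeds $\eta$. By Lévy's zero-one law, a thread that never stops is almost surely accepting. There are only countably many threads.

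Add to the labels the state of a deterministic parity automaton for $\Omega$, all of whose states are reachable, and use its priorities. Then $T$ is winning. The numbers of labels and threads are computable from $\varphi$.

By Theorem 3, $T$ has an $\eta$-copy $M$ of computable size at a state whose type satisfies $\varphi$. Take the choice states of $M$ as the states of a new scenario, and let each move lead through the corresponding entry and one random step. Some state has a type satisfying $\varphi$, by the label of the entry of $M$.

Suppose $c$ is in the type of a choice state $m$ of $M$. Then $c$ is also in the type of its representative, so
$$\mathrm{val}_M(m,q_c)\ge(t_c-\eta)-\eta-\eta .$$
All stopping payoffs are $0$. So, under every strategy, the thread $q_c$ runs forever with probability at least $t_c-3\eta$. Since $M$ is winning, it is almost surely accepting when it does. Hence $L_c$ has probability at least $t_c-3\eta$. ∎

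**Proof of Theorem 5.** Let $c$ be the first conjunct of $\varphi_\infty$. The family $\{c,\chi\}$ is not overlapping. Consider the game with states $(n,i)\in\mathbb N\times\{0,1\}$ and initial state $(0,1)$, where $p$ holds iff $i=1$. At $(n,i)$, use the action sets of Theorem 2(2) for this family, with error $\delta2^{-n-1}$. Move to $(n+1,1)$ if $c\in\mathrm{out}$, and to $(n+1,0)$ otherwise.

Since $\mathrm{out}$ never contains both $c$ and $\chi$, the sentence $\chi^\delta$ holds at every state. By a union bound, $c^\delta$ holds initially. So the game is a model of $\varphi_\infty^\delta$.

Now suppose that $\varphi_\infty^\delta$ has a model in which $\alpha$ never has more than $m$ actions. Let $\alpha$ play uniformly, and let $\beta$ and $\gamma$ respond as $c^\delta$ promises. Then $\mathsf G(p\wedge\chi^\delta)$ has probability at least $1-2\delta>0$.

At a state satisfying $\chi^\delta$, whatever mixed actions $\beta$ and $\gamma$ use, some action of $\alpha$ leads to $\neg p$ with probability at least $1-\delta$. The uniform action therefore does so with probability at least $(1-\delta)/m$. Hence $\mathsf G(p\wedge\chi^\delta)$ has probability $0$, a contradiction. ∎
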